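\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{condition}[theorem]{Condition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\title{A Short Proof of the Asymptotics for Exponential Functionals\\
of Heavy-tailed L\'evy Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\xi$ be a L\'evy process with mean $-a<0$ and regularly varying right
tail, and let $A_t=\int_0^te^{-\xi_s}ds$. Xu proved that $\E[F(A_t)]$ is
asymptotic to a constant multiple of $\P\{\xi_1>at\}$ for a class of decreasing
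functions $F$. We give a short proof that uses neither fluctuation theory nor
Tauberian theorems. Splitting at the first jump larger than $\epsilon t$ yields
a Gronwall-type inequality for the expectation itself, and the theorem then
follows by dominated convergence. The constant is $\int_0^\infty\E[F(A_s)]ds$,
and Xu's local tail condition and Lipschitz condition are not needed. The same
argument gives the weak convergence theorem of Minchev and Savov. We apply the
result to continuous-state branching processes in random environment.
\end{abstract}

\section{Introduction}

The exponential functional of a L\'evy process $\xi$,
\begin{equation}\label{eq:A}
A_t(\xi):=\int_0^te^{-\xi_s}ds,\qquad t\ge0,
\end{equation}
appears in mathematical finance and in the study of processes in random
environment; see \citet{BY}. When $\xi$ drifts to $-\infty$ it grows without
bound, and one asks how fast
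\begin{equation}\label{eq:f}
f(t):=\E[F(A_t(\xi))]
\end{equation}
decays for a decreasing function $F$ that vanishes at infinity. The survival
probability of a stable branching process in a L\'evy environment is of this
form. This paper concerns the case where $\E[\xi_1]=-a<0$ and $\P\{\xi_1>x\}$ is
regularly varying with index $-\alpha<-1$. We give an elementary proof that
\begin{equation}\label{eq:intro}
f(t)\sim\P\{\xi_1>at\}\cdot\int_0^\infty f(s)\,ds .
\end{equation}

We first review the earlier work. The expectation \eqref{eq:f} was studied under
exponential moment conditions by \citet{PPS} and \citet{LX}, and for oscillating
processes by \citet{PS}. For the heavy-tailed case we know of two proofs.
\citet[Theorem~4.3]{Xu} obtained the decay rate, with the constant expressed
through a conditional limit. His proof splits the paths at their minimum. It
rests on first passage asymptotics, limit theorems for the process conditioned
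to stay positive, local large deviations and the Wiener--Hopf factorization, and
it requires a local regularity condition on the tail. \citet{MS} removed that
condition and allowed continuous functions with $|F(x)|\le Cx^{-\beta}$ for some
$\beta\in(0,1)$. They express the Mellin transform of the killed functional
through bivariate Bernstein-gamma functions, estimate its derivatives in the
killing rate, and apply Tauberian theorems. For integer $\alpha$ they also need
de Haan theory and a separate one-big-jump estimate.

Our proof splits the paths at the first jump larger than $\epsilon t$, for a
small fixed $\epsilon>0$. An exponential moment bound shows that paths with no
such jump before time $t$ contribute $O(t^{-\alpha-1})$. If the jump occurs at
time $s$, we use only that $F(A_t)\le F(A_s)$. Writing $\bar\nu$ for the right
tail of the L\'evy measure, this gives
\[
f(t)\le Ct^{-\alpha-1}+\bar\nu(\epsilon t)\int_0^tf(s)\,ds .
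\]
Since $\bar\nu$ is integrable at infinity, so is $f$. Hence $F(A_s)$ is an
integrable majorant for the contribution of a jump at time $s$, and we may pass
to the limit path by path. By the law of large numbers, a jump of size $ct$
freezes the functional at the value $A_s$ if $c>a$, and fails to keep it bounded
if $c<a$. This gives \eqref{eq:intro}. Apart from textbook facts, the only
result we quote in the proof is the classical equivalence between the tails of
an infinitely divisible law and of its L\'evy measure.

Several of these ideas are borrowed. That long survival is caused by one early
large jump goes back to \citet{Du} for random walks; see also \citet{Zw} for
busy periods and \citet{DS} for first passage times. \citet{VZ} proved a
counterpart of \eqref{eq:intro} for branching processes in discrete time and
explained the form of its constant. For power functions $F$ that form is also
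implicit in the formulas of \citet{MS}. \citet[Section~4.3]{Xu} conditions on
the first jump larger than $at$ when it falls in a fixed time interval.
Truncating the jumps at a small multiple of $t$ and bounding an exponential
moment is the method of \citet{FN}, and such thresholds are used for L\'evy
excursions by \citet{CWX}. What we add is the observation that the decomposition
at the lower threshold closes on $f$ itself. This replaces all the a priori
estimates from fluctuation theory.

Section~2 fixes the setting, and Section~3 contains two lemmas on large jumps.
In Section~4 we prove the main theorem and then extend it to the functions
considered by \citet{MS}. Section~5 treats branching processes in random
environment.

\medskip
\noindent\textbf{Notation.} We write $A_t$ for $A_t(\xi)$, and define $A_t(g)$
by \eqref{eq:A} for any c\`adl\`ag path $g$. Integrals $\int_x^y$ are over
$(x,y]$. Limits in $t$ are taken as $t\to\infty$.

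\section{Preliminaries}

The facts recalled here can be found in \citet[Sections~19, 25 and 36]{Sa}. Let
$\xi$ be a L\'evy process with $\xi_0=0$, finite mean $\E[\xi_1]=-a$, Gaussian
coefficient $\sigma$ and L\'evy measure $\nu$. Then
$\int_\R(|u|\wedge u^2)\,\nu(du)<\infty$. For $x>0$ put
$\bar\nu(x):=\nu(x,\infty)$ and
\[
\J^x:=\inf\{s>0:\Delta\xi_s>x\},\qquad
\xi^x_t:=\xi_t-\sum_{s\le t}\Delta\xi_s\one_{\{\Delta\xi_s>x\}} .
\]
Thus $\xi=\xi^x$ on $[0,\J^x)$. By the L\'evy--It\^o decomposition, $\xi^x$ is a
L\'evy process independent of the jumps larger than $x$. If $\bar\nu(x)>0$, then
\begin{equation}\label{eq:law}
\P\{\J^x\in ds,\ \Delta\xi_{\J^x}\in dy\}=e^{-s\bar\nu(x)}\,ds\,\nu(dy),
\qquad s>0,\ y>x .
\end{equation}
For $\lambda\ge0$ we have $\E[e^{\lambda\xi^x_s}]=e^{s\phi^x(\lambda)}$, where
\begin{equation}\label{eq:phi}
\phi^x(\lambda)=-\Big(a+\int_x^\infty u\,\nu(du)\Big)\lambda
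+\frac{\sigma^2\lambda^2}{2}
+\int_{-\infty}^x(e^{\lambda u}-1-\lambda u)\,\nu(du)<\infty .
\end{equation}

From now on $a>0$. By the strong law of large numbers, for each $\delta>0$ there
is an a.s.\ finite $R$ with $|\xi_r+ar|\le R+\delta r$ for all $r\ge0$. Hence
$e^{a(t-1)-R-\delta t}\le A_t-A_s\le te^{at+R+\delta t}$ for $t\ge s+1$.
Consequently, almost surely,
\begin{equation}\label{eq:growth}
t^{-1}\log(A_t-A_s)\to a\qquad\text{for every }s\ge0 .
\end{equation}

\section{Asymptotic estimates for L\'evy processes with negative drift}

The following condition is in force for the rest of the paper.

\begin{condition}\label{con:RV}
As $x\to\infty$, $\P\{\xi_1>x\}\sim x^{-\alpha}\ell(x)$, where $\alpha>1$ and
$\ell$ is slowly varying.
\end{condition}

As in both earlier proofs, we use the standard consequence
\begin{equation}\label{eq:tail}
\bar\nu(x)\sim\P\{\xi_1>x\},\qquad x\to\infty .
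\end{equation}
It comes from Theorem~1 of \citet{EGV}: if an infinitely divisible law on
$[0,\infty)$ is subexponential, in particular if its tail is regularly varying,
then its tail is asymptotic to that of its L\'evy measure. To apply this, put
$Z:=\xi_1-\xi_1^1\ge0$, whose L\'evy measure is $\nu$ restricted to
$(1,\infty)$. For $\delta\in(0,1)$,
\[
\P\{Z>(1+\delta)x\}\,\P\{\xi^1_1>-\delta x\}\le\P\{\xi_1>x\}
\le\P\{Z>(1-\delta)x\}+\P\{\xi^1_1>\delta x\}.
\]
The last term is exponentially small by \eqref{eq:phi}. Letting $x\to\infty$ and
then $\delta\to0$ gives $\P\{Z>x\}\sim\P\{\xi_1>x\}$, and \eqref{eq:tail}
follows.

The first lemma says that, once the jumps above $\epsilon t$ are removed, the
negative drift still controls exponential moments of order $(\log t)/t$.

\begin{lemma}\label{lem:phi}
Let $k>0$ and $\lambda=\lambda(t):=2k\log t/(at)$. There is $\epsilon\in(0,a)$
such that $\phi^{\epsilon t}(\lambda)\le-a\lambda/2$ for all large $t$.
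\end{lemma}

\begin{proof}
Choose $\epsilon\in(0,a)$ with $2k\epsilon/a<\alpha-1$. We have
$e^z-1-z\le|z|\wedge z^2$ for $z\le1$, and $e^z-1-z\le e^z$ for $z>1$. Splitting
the last integral in \eqref{eq:phi} at $u=1/\lambda$ therefore gives
\[
\frac{\phi^{\epsilon t}(\lambda)}{\lambda}\le-a+\frac{\sigma^2\lambda}{2}
+\int_\R(|u|\wedge\lambda u^2)\,\nu(du)
+\frac{e^{\lambda\epsilon t}\,\bar\nu(1/\lambda)}{\lambda}.
\]
Since $\lambda\to0$, the second term vanishes, and so does the third by
dominated convergence. Since $1/\lambda=t^{1+o(1)}$, the fourth term equals
$t^{2k\epsilon/a+1-\alpha+o(1)}$ by \eqref{eq:tail}, and it vanishes too.
\end{proof}

The second lemma is deterministic. It explains why the relevant jumps are those
larger than $at$.

\begin{lemma}\label{lem:cut}
Let $\mu$ be a measure with $\bar\mu(x):=\mu(x,\infty)\sim\bar\nu(x)$ as
$x\to\infty$. Let $G$ be a bounded measurable function on $(0,\infty)$ that has
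a limit $G(0+)$ at zero and vanishes at infinity. If $0<\epsilon\le a$ and
$t^{-1}\log z_t\to a$, then
\[
\frac1{\bar\mu(at)}\int_{\epsilon t}^\infty G(e^{-y}z_t)\,\mu(dy)\to G(0+).
\]
\end{lemma}

\begin{proof}
Put $D_t(y):=G(e^{-y}z_t)-G(0+)\one_{\{y>at\}}$ and fix $0<b<a<c$. Since
$e^{-bt}z_t\to\infty$ and $e^{-ct}z_t\to0$, we have $D_t(y)\to0$ uniformly in
$y\notin(bt,ct]$. Regular variation gives $\bar\mu(\epsilon t)=O(\bar\mu(at))$,
and then
\[
\limsup_{t\to\infty}\frac1{\bar\mu(at)}\int_{\epsilon t}^\infty|D_t(y)|\,\mu(dy)
\le2\|G\|_\infty\big[(a/b)^\alpha-(a/c)^\alpha\big].
\]
Now let $b\uparrow a$ and $c\downarrow a$.
\end{proof}

\section{Asymptotic results for exponential functionals}

We consider the following class of functions on $(0,\infty)$.

\begin{condition}\label{con:F}
$F$ is positive, non-increasing and right-continuous, and
$F(x)\le K(1\wedge x^{-\beta})$ for some $K>0$ and $\beta\in(0,1)$. We set
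$F(0):=F(0+)$.
\end{condition}

\citet{Xu} describes the limit as follows. Let $\xi'$ be an independent copy of
$\xi$. Let $\mathbf J\ge0$ be independent of $\xi$ and $\xi'$, with
$\P\{\mathbf J>x\}\sim\bar\nu(x)$. For a c\`adl\`ag path $g$ and $s\ge0$, put
\begin{equation}\label{eq:CF}
C_F(g,s):=\lim_{t\to\infty}
\E\big[F\big(A_s(g)+e^{-g_s-\mathbf J}A_{t-s}(\xi')\big)\,\big|\,\mathbf J>at\big].
\end{equation}

\begin{theorem}\label{thm:main}
Suppose that $a>0$ and that Conditions~\ref{con:RV} and~\ref{con:F} hold. Then
the limit \eqref{eq:CF} exists and equals $F(A_s(g))$, and
\begin{equation}\label{eq:main}
\lim_{t\to\infty}\frac{\E[F(A_t(\xi))]}{\P\{\xi_1>at\}}
=\int_0^\infty\E[C_F(\xi,s)]\,ds
=\int_0^\infty\E[F(A_s(\xi))]\,ds\in(0,\infty).
\end{equation}
\end{theorem}

This contains Theorem~4.3 of \citet{Xu}. There it is assumed in addition that
$F$ is Lipschitz on $[\delta,\infty)$ and that
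$\P\{\xi_1\in(x,x+\delta]\}\sim\alpha\delta x^{-1}\P\{\xi_1>x\}$, for every
$\delta>0$.

We bound the contribution of paths without a large jump in Section~4.1, compute
that of the other paths in Section~4.2, and take the limit in Section~4.3.
Recall that $f(t)=\E[F(A_t)]$.

\subsection{Contribution of sample paths without a large jump}

\begin{lemma}\label{lem:nojump}
For every $k>0$ there is $\epsilon\in(0,a)$ such that
$\E[F(A_t);\J^{\epsilon t}>t]=O(t^{-k})$.
\end{lemma}

\begin{proof}
Take $\lambda$ and $\epsilon$ from Lemma~\ref{lem:phi}. For large $t$ we have
$0<\lambda\le\beta$, so $F(x)\le Kx^{-\lambda}$ for all $x>0$. On
$\{\J^{\epsilon t}>t\}$ the processes $\xi$ and $\xi^{\epsilon t}$ agree on
$[0,t]$. On this event, by Jensen's inequality,
\[
F(A_t)\le K\Big(\int_{t-1}^te^{-\xi^{\epsilon t}_s}ds\Big)^{-\lambda}
\le K\int_{t-1}^te^{\lambda\xi^{\epsilon t}_s}ds .
\]
By Lemma~\ref{lem:phi}, the expectation of the right side is at most
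$Ke^{-a\lambda(t-1)/2}=Ke^{a\lambda/2}t^{-k}$.
\end{proof}

\subsection{Contribution of sample paths with a large jump}

Inserting a jump of size $y$ at time $s$ changes $A_t$ into
$A_s+e^{-y}(A_t-A_s)$. This leads to the following identity, a special case of
the Mecke formula for Poisson random measures.

\begin{lemma}\label{lem:jump}
For all $x,t>0$ and every measurable $F\ge0$,
\begin{equation}\label{eq:jump}
\E[F(A_t);\J^x\le t]=\int_0^tds\int_x^\infty
\E\big[F\big(A_s+e^{-y}(A_t-A_s)\big);\J^x>s\big]\,\nu(dy).
\end{equation}
\end{lemma}

\begin{proof}
Put $h(s,y):=\E[F(A_s(\xi^x)+e^{-y-\xi^x_s}A_{t-s}(\xi'))]$. By the strong
Markov property at $\J^x$, the independence of $\xi^x$ from the jumps above $x$,
and \eqref{eq:law}, the left side equals
\[
\int_0^tds\int_x^\infty e^{-s\bar\nu(x)}h(s,y)\,\nu(dy).
\]
The event $\{\J^x>s\}$ has probability $e^{-s\bar\nu(x)}$ and is independent of
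$\xi^x$, and on it $\xi=\xi^x$ on $[0,s]$. So the Markov property at time $s$
shows that the expectation on the right of \eqref{eq:jump} equals
$e^{-s\bar\nu(x)}h(s,y)$.
\end{proof}

The next lemma provides the majorant for the passage to the limit.

\begin{lemma}\label{lem:int}
We have $\int_0^\infty f(s)\,ds<\infty$.
\end{lemma}

\begin{proof}
Take $\epsilon$ from Lemma~\ref{lem:nojump} with $k=\alpha+1$, and put
$M_t:=\int_0^tf(s)\,ds<\infty$. Since $F$ is non-increasing, the expectation on
the right of \eqref{eq:jump} is at most $f(s)$. Hence there are $C$ and
$t_0\ge1$ such that
\[
f(t)\le Ct^{-\alpha-1}+\bar\nu(\epsilon t)\,M_t,\qquad t\ge t_0 .
\]
As $\alpha>1$, we may enlarge $t_0$ so that
$\int_{t_0}^\infty\bar\nu(\epsilon t)\,dt\le1/2$. Integrating over $[t_0,T]$
gives $M_T\le M_{t_0}+C+M_T/2$. Thus $M_T\le2(M_{t_0}+C)$ for all $T\ge t_0$.
\end{proof}

\subsection{Proof for Theorem~\ref{thm:main}}

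Take $\epsilon$ from Lemma~\ref{lem:nojump} with $k=\alpha+1$. Since
$t^{-\alpha-1}=o(\bar\nu(at))$, Lemmas~\ref{lem:nojump} and~\ref{lem:jump} give
\[
\frac{f(t)}{\bar\nu(at)}=\E\Big[\int_0^\infty W_t(s)\,ds\Big]+o(1),
\]
where $W_t(s):=0$ for $s\ge t$ and, for $0<s<t$,
\[
W_t(s):=\frac{\one_{\{\J^{\epsilon t}>s\}}}{\bar\nu(at)}
\int_{\epsilon t}^\infty F\big(A_s+e^{-y}(A_t-A_s)\big)\,\nu(dy).
\]

Fix $s>0$ and a path satisfying \eqref{eq:growth}. Its jumps on $[0,s]$ are
bounded, so $\J^{\epsilon t}>s$ for large $t$. Lemma~\ref{lem:cut}, with
$\mu=\nu$, $G(z)=F(A_s+z)$ and $z_t=A_t-A_s$, then gives $W_t(s)\to F(A_s)$.
Moreover, for all $t$ beyond a deterministic bound and all $s>0$,
\begin{equation}\label{eq:dom}
0\le W_t(s)\le\frac{\bar\nu(\epsilon t)}{\bar\nu(at)}\,F(A_s)
\le2(a/\epsilon)^\alpha F(A_s).
\end{equation}
The right side is $\P\otimes ds$-integrable by Lemma~\ref{lem:int}. Dominated
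convergence and \eqref{eq:tail} now yield
\[
\frac{f(t)}{\P\{\xi_1>at\}}\to\int_0^\infty\E[F(A_s)]\,ds .
\]
This limit is finite by Lemma~\ref{lem:int}, and positive because $F>0$.

It remains to identify $C_F$. Condition on $\xi'$ and apply Lemma~\ref{lem:cut}
with $\epsilon=a$, with $\mu$ the law of $\mathbf J$, and with
$G(z)=F(A_s(g)+z)$ and $z_t=e^{-g_s}A_{t-s}(\xi')$. Here $t^{-1}\log z_t\to a$
a.s.\ by \eqref{eq:growth}. Bounded convergence then shows that the limit
\eqref{eq:CF} exists and equals $F(A_s(g))$. \qed

\subsection{Extension to unbounded functions}

This subsection is not needed for Theorem~\ref{thm:main}. It shows that the same
proof covers the larger class of functions treated by \citet{MS}.

\begin{theorem}\label{thm:ext}
Suppose that $a>0$ and that Condition~\ref{con:RV} holds. Let
$F:(0,\infty)\to\R$ be right-continuous, with $|F(x)|\le Kx^{-\beta}$ for some
$K>0$ and $\beta\in(0,1)$. Then
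\[
\lim_{t\to\infty}\frac{\E[F(A_t)]}{\P\{\xi_1>at\}}=\int_0^\infty\E[F(A_s)]\,ds,
\]
and the integral converges absolutely.
\end{theorem}

\begin{proof}
Let $\tau:=\inf\{s:\xi_s>1\}$, so that $A_s\ge(s\wedge\tau)/e$. Before its first
jump of absolute size greater than $1$, the process $\xi$ agrees with
$bs+Y_s$, where $b$ is a constant and $Y$ is a martingale with $\E[Y_s^2]=vs$
for some $v<\infty$. If $|b|r\le1/2$, Doob's inequality gives
$\P\{\tau\le r\}\le(\nu\{|u|>1\}+4v)\,r$. Hence, for every $\theta\in(0,1)$,
\begin{equation}\label{eq:neg}
\E[A_s^{-\theta}]\le e^\theta\big(s^{-\theta}+\E[\tau^{-\theta}]\big)<\infty,
\qquad s>0 .
\end{equation}

For $t\ge1$ we have $A_t^{-\beta}\le(1+A_1^{-\beta})(1\wedge A_t^{-\beta})$.
Choose $p\in(1,1/\beta)$ and $q$ with $1/p+1/q=1$. Apply Lemma~\ref{lem:nojump}
to the function $1\wedge x^{-\beta}$, with $k=q(\alpha+1)$. By H\"older's
inequality and \eqref{eq:neg}, the resulting $\epsilon$ satisfies
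\begin{equation}\label{eq:nojump2}
\E[A_t^{-\beta};\J^{\epsilon t}>t]
\le\|1+A_1^{-\beta}\|_p\;\E[1\wedge A_t^{-\beta};\J^{\epsilon t}>t]^{1/q}
=O(t^{-\alpha-1}).
\end{equation}
Also $\int_0^T\E[A_s^{-\beta}]\,ds<\infty$ for every $T$, by \eqref{eq:neg}.
With these two estimates, the proof of Lemma~\ref{lem:int} applies to the
decreasing function $x^{-\beta}$ and gives
$\int_0^\infty\E[A_s^{-\beta}]\,ds<\infty$.

Identity \eqref{eq:jump} holds for $F$ by linearity. We now repeat Section~4.3,
using \eqref{eq:nojump2} in place of Lemma~\ref{lem:nojump} and
$|W_t(s)|\le2(a/\epsilon)^\alpha KA_s^{-\beta}$ in place of \eqref{eq:dom}.
Lemma~\ref{lem:cut} still applies, because for $s>0$ the function
$G(z)=F(A_s+z)$ is bounded, vanishes at infinity and has $G(0+)=F(A_s)$.
\end{proof}

Taking $F(y)=y^{-\beta}\varphi(y)$ with $\varphi$ bounded and continuous, we
obtain
\[
\frac{y^{-\beta}\,\P\{A_t\in dy\}}{\P\{\xi_1>at\}}
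\to y^{-\beta}\int_0^\infty\P\{A_s\in dy\}\,ds
\]
weakly, as finite measures on $(0,\infty)$. Up to the normalizing factor
$a^{-\alpha}$, this is the convergence in Theorem~3.1 of \citet{MS}. Their
contour integral and product factorization for the limit are further results,
which we do not reprove.

\section{Asymptotic results for branching processes in random environment}

Let $X_t(x)$ be a continuous-state branching process in a L\'evy random
environment, started from $x>0$, with branching mechanism
$\lambda\mapsto c\lambda^{1+\gamma}$, where $c>0$ and $\gamma\in(0,1]$. Let
$\xi$ be the L\'evy process associated with the environment. By
\citet[Section~4]{HLX}, see also \citet[Section~5]{Xu},
\[
\P\{X_t(x)>0\}=\E[F_x(A_t(\gamma\xi))],\qquad
F_x(z):=1-\exp\{-x(c\gamma z)^{-1/\gamma}\}.
\]
We recover the subcritical case of Theorem~5.1 in \citet{Xu}, without the local
tail condition. The constant is the expected lifetime of the population.

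\begin{theorem}
If $a>0$ and Condition~\ref{con:RV} holds, then
\[
\lim_{t\to\infty}\frac{\P\{X_t(x)>0\}}{\P\{\xi_1>at\}}
=\int_0^\infty\P\{X_s(x)>0\}\,ds\in(0,\infty).
\]
\end{theorem}

\begin{proof}
The function $F_x$ is positive, continuous, decreasing and at most
$1\wedge x(c\gamma z)^{-1/\gamma}$, so it satisfies Condition~\ref{con:F}. The
process $\gamma\xi$ has mean $-\gamma a$ and satisfies Condition~\ref{con:RV}.
Since $\P\{\gamma\xi_1>\gamma at\}=\P\{\xi_1>at\}$, the claim is
Theorem~\ref{thm:main} applied to $\gamma\xi$.
\end{proof}

\end{document}
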